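\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Weights of mixed tilting sheaves and opposite cells}
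\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yun's theorem that the weights of indecomposable mixed tilting sheaves on flag and affine flag varieties are recorded by Kazhdan--Lusztig polynomials. We restrict a tilting sheaf to an opposite cell and take the intermediate extension. Two exact sequences for the cohomology of this extension show that the boundary stalks of the tilting sheaf have positive weights, and this bound determines the weight polynomials. The bound is proved on a single Schubert variety, without Ringel duality or Koszul duality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mixed tilting sheaves}
This paper gives a direct proof of the main theorem of \cite{Yun}. Let $\Fl=\bigsqcup X_w$ be the flag variety or the affine flag variety of a split reductive group over a finite field, with its Schubert stratification, and let $i_w:X_w\hookrightarrow\Fl$ be the inclusions. A perverse sheaf $\cT$, constructible along the strata, is \emph{tilting} if all the complexes $i_v^*\cT$ and $i_v^!\cT$ are perverse.

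\begin{theorem}[Yun; see Theorem \ref{th:KL} for the full statement]\label{th:main}
The constant perverse sheaf of weight $0$ on $X_w$ has a unique indecomposable mixed tilting extension $\cT_w$ to $\overline{X_w}$. The generating polynomial of the weights of $i_v^*\cT_w$ is $t^{\ell(w)-\ell(v)}P_{v,w}(t^{-2})$, where $P_{v,w}$ is the Kazhdan--Lusztig polynomial. Moreover:

\textup{(W)} For $v<w$, the weights of $i_v^*\cT_w$ are $\geq1$ and those of $i_v^!\cT_w$ are $\leq-1$.
\end{theorem}

\subsection{Estimate of weights}
In \cite{Yun} the bound (W) is obtained last, from the formula. We prove it first, by descending induction on $v$. Uniqueness and the formula then follow quickly.

Let $X=\overline{X_w}$, let $x_v$ be the torus-fixed point of $X_v$, and put $X'=X-\{x_v\}$. Restrict $\cT_w$ to the opposite cell through $x_v$, normalize it to be perverse, and let $\cK$ be its intermediate extension to $X$. The costalk $A_v$ and the stalk $B_v$ of $\cK$ at $x_v$ are the Frobenius modules that appear in (W). Along a larger stratum $X_u$, the stalk of $\cK$ is $B_u$ tensored with the intersection complex of a Richardson variety, and likewise for the costalk. The usual degree bounds for intersection complexes then give exact sequences
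\[
\HH^{-1}(X',\cK)\to A_v\to\HH^0(X,\cK)\to0,\qquad
0\to\HH^0(X,\cK)\to B_v\to\HH^1_c(X',\cK).
\]
Since $\cT_w$ is indecomposable, the map $A_v\to B_v$ is zero, so $\HH^0(X,\cK)=0$. By purity and induction, the two outer groups have weights $\leq-1$ and $\geq1$ respectively. This is (W).

\subsection{Related work}
Theorem \ref{th:main} is \cite[Theorems 1.2.1 and 5.3.1]{Yun}. It is a mixed geometric counterpart of Soergel's tilting character formula \cite{So}. Building on the finite case treated by Beilinson, Bezrukavnikov and Mirkovi\'c \cite{BBM}, Yun constructs a Radon transform to a finite type truncation of the thick flag variety. He shows that it is an equivalence taking $\cT_w$ to a projective cover. The weight filtration of that projective, with the geometric semisimplicity of pure perverse sheaves, yields a ``non-cancellation property''. This gives uniqueness and, together with the positivity of the coefficients of $P_{v,w}$, the formula. A second route is the Koszul duality of Bezrukavnikov and Yun \cite{BY}, which has a modular version \cite{AMRW}.

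Our proof shares with Yun's the use of opposite orbits, of contracting $\Gm$-actions, and of purity. It needs no thick flag variety, equivalence of categories, projective objects, semisimplicity theorem or non-cancellation property. The positivity of $P_{v,w}$ is a consequence and not an input. We do not reprove geometric Ringel duality itself.

The new step is Section \ref{s:weights}. Section \ref{ss:min} adapts \cite[\S1]{BBM} and \cite[\S\S2.2--2.3]{Yun}, and we include its proofs for completeness. The charts of Section \ref{ss:opp} are due to Knutson, Woo and Yong \cite[\S2]{KWY} in the finite case, refining \cite[Lemma A4]{KL1}; for Kac--Moody versions see \cite{BaH}. Combining contraction with weights goes back to Kazhdan and Lusztig \cite{KL2}. Nadler \cite{Na} uses the flow between opposite stratifications to construct tilting sheaves by Morse theory. Baine and Hone \cite{BH} relate the composition factors of tilting sheaves to Richardson varieties of the dual group, taking Ringel and Koszul duality as inputs.

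\subsection{Notation and conventions}
Varieties are reduced, separated and of finite type over $k=\mathbb{F}_q$, and intersections carry the reduced structure. We work in the category $D^b_m$ of mixed $\Ql$-complexes of \cite[\S5.1]{BBD}, where $\ell\nmid q$. Functors are derived, and $\DD$ is Verdier duality. Having chosen $q^{1/2}\in\Ql$, we put $\tw{n}=[n](n/2)$.

A \emph{Frobenius module} is a mixed sheaf on $\Spec k$. A complex is \emph{constant} if it is pulled back from $\Spec k$. The symbols $R\Gamma$, $R\Gamma_c$, $\HH^*$, $\HH^*_c$ and $\Hom_{\bar k}$ refer to cohomology and morphisms over $\bar k$, with their Frobenius action. An action of $\Gm$ \emph{contracts} $V$ to $x\in V(k)$ if it extends to a morphism $\mathbb{A}^1\times V\to V$ sending $\{0\}\times V$ to $x$.

Beyond the basic formalism of perverse sheaves, we use three standard facts.
\begin{enumerate}
\item[(F1)] The exterior product $\boxtimes$ is $t$-exact for the perverse $t$-structures and commutes with $f^*,f^!,f_*,f_!$ and $\DD$ \cite[4.2.7, 4.2.8]{BBD}. Hence it commutes with intermediate extension.
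\item[(F2)] Let $j:R\hookrightarrow V$ be a locally closed embedding, with $R$ smooth of pure dimension $d$. Then $\cL=j_{!*}\Ql\tw{d}$ is self-dual and pure of weight $0$ \cite[5.3.2, 5.4.3]{BBD}. For $x\in V(k)$ outside $R$, the group $H^n(\cL_x)$ has weights $\leq n$ and vanishes for $n\geq0$.
\item[(F3)] If $\Gm$ contracts $V$ to $x$ and $\cL$ is a $\Gm$-equivariant perverse sheaf on $V$, then restriction gives $R\Gamma(V,\cL)\cong\cL_x$ \cite[Corollary 1]{Sp}.
\end{enumerate}

\section{Mixed tilting sheaves}\label{s:tilt}

\subsection{Assumptions on the variety}\label{ss:ass}
In Sections \ref{s:tilt} and \ref{s:weights}, $X$ is a proper variety with a finite stratification by affine spaces $X_u\cong\mathbb{A}^{d_u}$, one of which, $X_w$, is dense. We write $i_u:X_u\hookrightarrow X$ for the inclusion, and $v\leq u$ if $X_v\subset\overline{X_u}$. We suppose given a $\Gm$-action on $X$ and, for each $u$, a point $x_u\in X_u(k)$ and a locally closed subvariety $S_u\ni x_u$, subject to two conditions.
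\begin{enumerate}[(a)]
\item The action preserves $X_u$ and $S_u$. It contracts $X_u$ to $x_u$, and the inverse action contracts $S_u$ to $x_u$.
\item There are an open set $O_u\supset S_u\cup X_u$ and an isomorphism $O_u\cong S_u\times X_u$ which sends $y\in S_u$ to $(y,x_u)$, sends $y\in X_u$ to $(x_u,y)$, and for every $v$ identifies
\[
X_v\cap O_u=(X_v\cap S_u)\times X_u,\qquad S_v\cap O_u=S_u\times(S_v\cap X_u).
\]
\end{enumerate}
We call $S_u$ an \emph{opposite cell}. Section \ref{ss:opp} checks these conditions for Schubert varieties. By (a), the only fixed point of $S_v$ is $x_v$, and it lies in the closure of every orbit in $S_v$. Therefore
\begin{equation}\label{eq:inc}
x_u\notin S_v\ \text{ for }u\neq v,\qquad S_v\cap X_u=\varnothing\ \text{ unless }u\geq v.
\end{equation}

Pullback along a projection $V\times\mathbb{A}^d\to V$ is fully faithful, so its essential image is a triangulated subcategory. In particular, the complexes $\cF\in D^b_m(X)$ with all $i_u^*\cF$ constant form a triangulated category $D(X)$. It is generated by the objects $M\otimes\Delta_u$, where $M$ is a Frobenius module and $\Delta_u=i_{u!}\Ql\tw{d_u}$. This is the category $D_{\Diamond,m}(X)$ of \cite{Yun}.

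For $\cF\in D(X)$, put $\cF^u=\cF|_{S_u}\tw{-d_u}$. Let $A_u(\cF)$ be the costalk and $B_u(\cF)$ the stalk of $\cF^u$ at $x_u$.

\begin{lemma}\label{l:prod}
For $\cF\in D(X)$ we have $\cF|_{O_u}\cong\cF^u\boxtimes\Ql\tw{d_u}$. Consequently:
\begin{enumerate}[(1)]
\item the natural map $i_u^!\cF\to i_u^*\cF$ is obtained from the natural map $A_u(\cF)\to B_u(\cF)$ by tensoring with $\Ql\tw{d_u}$;
\item if $\cF$ is perverse, so is $\cF^u$;
\item $D(X)$ is stable under $\DD$, and so contains $\nabla_u=i_{u*}\Ql\tw{d_u}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p:O_u\to S_u$ be the projection. By (b), the restrictions to $O_u$ of the generators of $D(X)$ lie in the essential image of $p^*$. Hence $\cF|_{O_u}\cong p^*\cF'$ for some $\cF'$, and restricting to $S_u$ gives $\cF'\cong\cF|_{S_u}$. The consequences follow from (F1).
\end{proof}

\subsection{Minimal tilting extensions}\label{ss:min}

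\begin{defn}
An object $\cT\in D(X)$ is a \emph{mixed tilting sheaf} if all $i_u^!\cT$ and $i_u^*\cT$ are perverse, that is, if all $A_u(\cT)$ and $B_u(\cT)$ are concentrated in degree $0$. Such an object is perverse. A \emph{tilting extension} is a mixed tilting sheaf with an identification $\cT|_{X_w}=\Ql\tw{d_w}$. It is \emph{minimal} if the natural map $i_v^!\cT\to i_v^*\cT$ is zero for all $v\neq w$. As in \cite{Yun}, it is \emph{indecomposable} if it is indecomposable over $\bar k$.
\end{defn}

\begin{lemma}\label{l:exist}
A minimal tilting extension exists.
\end{lemma}
\begin{proof}
We add one stratum at a time. Let $V\subset V\sqcup X_v$ be open unions of strata, and suppose that $\cT$ has been constructed on $V$. Let $j$ and $i$ be the inclusions of $V$ and $X_v$ into their union. The complexes $j_!\cT$ and $j_*\cT$ are iterated extensions of restrictions of objects $M\otimes\Delta_u$ and $M\otimes\nabla_u$ respectively. Both are perverse, because each $i_u$ is affine.

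The complex $C=i^*j_*\cT$ is constant by Lemma \ref{l:prod}(3). The triangle $j_!\cT\to j_*\cT\to i_*C\to$ places it in perverse degrees $-1$ and $0$. Since $k$ has cohomological dimension one, $C\cong A[1]\oplus B$ with $A$ and $B$ constant and perverse. Use the projection $C\to A[1]$ to define $\cT'$ by a triangle
\[
\cT'\to j_*\cT\to i_*A[1]\to.
\]
Then $\cT'$ extends $\cT$, we have $i^!\cT'\cong A$, and $i^*\cT'\to C$ identifies $i^*\cT'$ with the summand $B$. The composite $i^!\cT'\to i^*\cT'\to C$ factors through $i^!j_*\cT=0$, so its first arrow is zero.
\end{proof}

\begin{lemma}\label{l:hom}
Let $\cT$ and $\cT'$ be tilting extensions.
\begin{enumerate}[(1)]
\item Restriction to $X_w$ is a surjection $\Hom_{\bar k}(\cT,\cT')\to\Ql$. Its kernel is an iterated extension of the Frobenius modules $B_u(\cT)^\vee\otimes A_u(\cT')$ for $u\neq w$.
\item If $\cT$ and $\cT'$ are indecomposable, every preimage of $1$ is an isomorphism.
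\item $\cT$ is indecomposable if and only if it is minimal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The stratification filters $R\Hom_{\bar k}(\cT,\cT')$ with graded pieces
\[
R\Hom_{\bar k}(i_u^*\cT,i_u^!\cT')=B_u(\cT)^\vee\otimes A_u(\cT').
\]
All of them lie in degree $0$, and the open stratum gives the last quotient.

(2) Let $f$ be a preimage of $1$, and choose a preimage $g$ of $1$ in the other direction. Then $fg$ and $gf$ are non-nilpotent endomorphisms of indecomposable objects of finite length. They are invertible by Fitting's lemma.

(3) If $\cT$ decomposes over $\bar k$, it has a nonzero summand vanishing on $X_w$. For a stratum $X_v$ open in the support of this summand, $i_v^!\to i_v^*$ is a nonzero isomorphism on the summand. So minimal extensions are indecomposable. Conversely, by (1) and (2), an indecomposable extension is isomorphic over $\bar k$ to the one in Lemma \ref{l:exist}, and minimality can be tested over $\bar k$.
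\end{proof}

\section{Weights of mixed tilting sheaves}\label{s:weights}

Let $\cT$ be an indecomposable tilting extension. We abbreviate $A_u=A_u(\cT)$ and $B_u=B_u(\cT)$, so that $A_w=B_w=\Ql$.

\subsection{Intermediate extension from an opposite cell}\label{ss:K}
Fix $v$. Let $\cK$ be the intermediate extension to $X$ of the perverse sheaf $\cT^v$ on $S_v$. In general $\cK$ does not belong to $D(X)$.

For each $u$, put $R_u=S_v\cap X_u$. By (b), $R_u\times X_v$ is isomorphic to the open subset $X_u\cap O_v$ of $X_u$. Thus $R_u$ is empty or smooth of pure dimension $d_u-d_v$. Let $\cL_u$ be the intermediate extension of $\Ql\tw{d_u-d_v}$ from $R_u$ to $X_u$. It is zero unless $u\geq v$, and $\cL_v$ is the skyscraper sheaf $\Ql$ at $x_v$.

\begin{lemma}\label{l:K}
For every $u$ we have $\cK|_{O_u}\cong\cT^u\boxtimes\cL_u$. In particular,
\[
i_u^!\cK\cong A_u\otimes\cL_u,\qquad i_u^*\cK\cong B_u\otimes\cL_u.
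\]
\end{lemma}
\begin{proof}
By (b), the inclusion $S_v\cap O_u\hookrightarrow O_u$ is the inclusion $S_u\times R_u\hookrightarrow S_u\times X_u$. By Lemma \ref{l:prod}, the restriction of $\cT^v$ to $S_u\times R_u$ is $\cT^u\boxtimes\Ql\tw{d_u-d_v}$. Intermediate extension commutes with restriction to open sets and with $\boxtimes$, which proves the first claim. The second follows by taking the $!$- and $*$-restrictions to $X_u=\{x_u\}\times X_u$.
\end{proof}

\subsection{The weight estimate}

\begin{theorem}\label{th:W}
For $v\neq w$, the Frobenius module $A_v$ has weights $\leq-1$ and $B_v$ has weights $\geq1$. In other words, $\cT$ satisfies \textup{(W)}.
\end{theorem}
\begin{proof}
By descending induction on $v$, we may assume that $A_u$ has weights $\leq0$ and $B_u$ has weights $\geq0$ for all $u>v$, including $u=w$. Form $\cK$ and $\cL_u$ as in Section \ref{ss:K}.

Let $u>v$. The subvariety $R_u$ is $\Gm$-stable, so $\cL_u$ is equivariant, and $x_u\notin R_u$ by \eqref{eq:inc}. By (F3) and (F2), the group $\HH^n(X_u,\cL_u)$ has weights $\leq n$ and vanishes for $n\geq0$. Since $\cL_u$ is self-dual, $\HH^n_c(X_u,\cL_u)$ has weights $\geq n$ and vanishes for $n\leq0$.

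Stratify $X'=X-\{x_v\}$ by its intersections with the $X_u$. By Lemma \ref{l:K}, the complexes $R\Gamma(X',\cK)$ and $R\Gamma_c(X',\cK)$ are iterated extensions of, respectively,
\[
A_u\otimes R\Gamma(X_u,\cL_u)\quad\text{and}\quad B_u\otimes R\Gamma_c(X_u,\cL_u),\qquad u>v.
\]
The stratum $X_v-\{x_v\}$ contributes nothing, since $\cL_v$ vanishes there. It follows that
\begin{align}
&\HH^n(X',\cK)\text{ has weights }\leq n\text{ and vanishes for }n\geq0,\label{eq:minus}\\
&\HH^n_c(X',\cK)\text{ has weights }\geq n\text{ and vanishes for }n\leq0.\label{eq:plus}
\end{align}

On $O_v$, the sheaf $\cK$ is the direct image of $\cT^v$ under the closed embedding $S_v\hookrightarrow O_v$. Its costalk and stalk at $x_v$ are therefore $A_v$ and $B_v$. As $X$ is proper, the two localization sequences for the point $x_v$ read
\begin{gather*}
\HH^{-1}(X',\cK)\to A_v\xrightarrow{\ a\ }\HH^0(X,\cK)\to\HH^0(X',\cK)=0,\\
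0=\HH^0_c(X',\cK)\to\HH^0(X,\cK)\xrightarrow{\ b\ }B_v\to\HH^1_c(X',\cK).
\end{gather*}
The composite $ba$ is the natural map from the costalk to the stalk. It is zero because $\cT$ is minimal (Lemmas \ref{l:hom}(3) and \ref{l:prod}(1)). Since $a$ is surjective and $b$ is injective, $\HH^0(X,\cK)=0$.

Thus $A_v$ is a quotient of $\HH^{-1}(X',\cK)$ and $B_v$ is a submodule of $\HH^1_c(X',\cK)$. The theorem now follows from \eqref{eq:minus} and \eqref{eq:plus}.
\end{proof}

\begin{cor}\label{c:unique}
Between two indecomposable tilting extensions $\cT$ and $\cT'$ there is a unique isomorphism over $k$ which is the identity on $X_w$. In particular, $\DD\cT\cong\cT$.
\end{cor}
\begin{proof}
By Theorem \ref{th:W}, the kernel in Lemma \ref{l:hom}(1) has weights $\leq-2$. Hence $1$ has a unique Frobenius-invariant preimage. Frobenius-invariant morphisms between perverse sheaves descend uniquely to $k$ \cite[5.1.2]{BBD}, and this one is an isomorphism by Lemma \ref{l:hom}(2). For the last claim take $\cT'=\DD\cT$.
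\end{proof}

\begin{remark}
In nonzero degrees, the same localization sequences show that all of $\HH^*(X,\cK)$ vanishes for $v\neq w$. Computing its Euler characteristic stratum by stratum gives
\[
\sum_{u\geq v}[B_u]\,[R\Gamma_c(X_u,\cL_u)]=0
\]
in the Grothendieck ring of Frobenius modules. This is the counterpart of the inverse matrix formula of \cite[\S4.3]{Yun}. We will not need it.
\end{remark}

\section{Flag and affine flag varieties}

Let $G$ be a split connected reductive group over $k$, with opposite Borel subgroups $B^\pm$ meeting in a split maximal torus. We treat two cases together.
\begin{itemize}
\item In the \emph{finite case}, $I=B^+$, $\Fl=G/I$, $U^-$ is the unipotent radical of $B^-$, and $W$ is the Weyl group.
\item In the \emph{affine case}, $I\subset G(k[[z]])$ is the preimage of $B^+$ and $\Fl=G(k((z)))/I$. The group ind-scheme $U^-\subset G(k[z^{-1}])$ is the preimage of the unipotent radical of $B^-$ under $z^{-1}\mapsto0$, and $W$ is the extended affine Weyl group.
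\end{itemize}
For $u\in W$, put $x_u=uI/I$ and $X_u=Ix_u\cong\mathbb{A}^{\ell(u)}$. The closure $\overline{X_w}=\bigsqcup_{u\leq w}X_u$ is a projective variety.

\subsection{Opposite cells}\label{ss:opp}
Put
\[
N_u=uU^-u^{-1},\qquad N_u^+=N_u\cap I,\qquad N_u^-=N_u\cap U^-.
\]
We use the following standard properties of the big cell. They are classical in the finite case; for the affine case see \cite{Fa} and \cite[Theorem 2.3.1 and \S3, especially \S3.7]{dCHL}.
\begin{enumerate}
\item[(G1)] The map $N_u\to\Fl$, $g\mapsto gx_u$, is an open embedding.
\item[(G2)] It maps $N_u^+$, a product of $\ell(u)$ positive (affine) root subgroups, isomorphically onto $X_u$.
\item[(G3)] The multiplication maps $N_u^+\times N_u^-\to N_u$ and $N_u^-\times N_u^+\to N_u$ are isomorphisms of (ind-)schemes.
\end{enumerate}
Conjugating (G3) for $u^{-1}$ by $u$ gives $U^-=N_u^-\cdot(U^-\cap uIu^{-1})$. Hence $N_u^-x_u$ is the whole orbit $U^-x_u$.

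\begin{lemma}\label{l:chart}
The variety $X=\overline{X_w}$, with $S_u=N_u^-x_u\cap X$ for $u\leq w$, satisfies the assumptions of Section \ref{ss:ass}.
\end{lemma}
\begin{proof}
(a) Let $c\in\Gm$ act through $2\check\rho(c)$, where $2\check\rho$ is the sum of the positive coroots. In the affine case, compose this with the loop rotation $z\mapsto c^mz$ for some $m\gg0$. The action fixes each $x_u$ and normalizes $I$, $U^-$ and $N_u$. It contracts the positive (affine) root subgroups to the identity, and its inverse contracts $U^-$ to the identity. Since $X$ is closed and stable, (a) follows.

(b) By (G3), each $g\in N_u$ can be written uniquely as
\[
g=ab=b'a',\qquad a,a'\in N_u^+,\quad b,b'\in N_u^-.
\]
The map $g\mapsto(b,a')$ is an isomorphism $N_u\cong N_u^-\times N_u^+$. Indeed, given $(b,a')$, the equation $ab=b'a'$ is equivalent to $a^{-1}b'=ba'^{-1}$. By (G3) this has a unique solution $(a,b')$, which depends algebraically on $(b,a')$.

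We obtain an isomorphism
\[
N_ux_u\cong N_u^-x_u\times X_u,\qquad gx_u\mapsto(bx_u,a'x_u).
\]
The point $gx_u$ lies in the $I$-orbit of its first coordinate and in the $U^-$-orbit of its second. As $X$ is a union of $I$-orbits, the open set $O_u=N_ux_u\cap X$ corresponds to $S_u\times X_u$. The same statement about orbits gives the required descriptions of $X_v\cap O_u$ and $S_v\cap O_u$. Finally, $g\in N_u^-$ maps to $(g,1)$ and $g\in N_u^+$ maps to $(1,g)$, as (b) requires.
\end{proof}

\subsection{The weight polynomials}
Let $D(\Fl)$ be the category of mixed complexes supported on finitely many strata and constant on each. For $\cF\in D(\Fl)$, write $i_v^*\cF=B_v(\cF)\otimes\Ql\tw{\ell(v)}$ as before. The \emph{weight polynomial} of $\cF$ along $X_v$ is
\[
W_v(\cF,t)=\sum_{n,m}(-1)^n\dim\Gr_mH^n(B_v(\cF))\;t^m,
\]
where $\Gr_m$ is the part of Frobenius weight $m$.

Let $\cH$ be the Hecke algebra of $W$ over $\ZZ[t,t^{-1}]$. It has a basis $\{\delta_v\}$, with $\delta_u\delta_v=\delta_{uv}$ when the lengths add, and $(\delta_s+t)(\delta_s-t^{-1})=0$ for simple reflections $s$. The bar involution is the ring automorphism with $\bar t=t^{-1}$ and $\overline{\delta_v}=\delta_{v^{-1}}^{-1}$. By \cite[Theorem 1.1 and (1.1.c)]{KL1}, there is exactly one bar-invariant element in $\delta_w+\sum_{v<w}t\ZZ[t]\delta_v$, namely
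\begin{equation}\label{eq:KL}
\sum_{v\leq w}t^{\ell(w)-\ell(v)}P_{v,w}(t^{-2})\,\delta_v.
\end{equation}
This is the defining property of the polynomials $P_{v,w}$. For the extended affine Weyl group we use the usual convention $P_{\omega v,\omega w}=P_{v,w}$ for $\ell(\omega)=0$.

Put $[\cF]=\sum_vW_v(\cF,t)\delta_v\in\cH$. This is additive in triangles, $[\Delta_v]=\delta_v$, and $[\cF\tw{1}]=-t^{-1}[\cF]$. The next lemma is classical (cf.\ \cite{KL2}); we recall the proof.

\begin{lemma}\label{l:bar}
For $\cF\in D(\Fl)$ we have $[\DD\cF]=\overline{[\cF]}$.
\end{lemma}
\begin{proof}
Let $\iota:\cH\to\cH$ be the additive map with $\iota(t^m\delta_v)=t^{-m}[\nabla_v]$. Checking on the generators $M\otimes\Delta_v$ gives $[\DD\cF]=\iota[\cF]$.

For a simple reflection $s$, let $\pi$ be the $\mathbb{P}^1$-bundle from $\Fl$ to the corresponding partial flag variety. The functor $\theta_s=\pi^*\pi_*\tw{1}$ commutes with $\DD$. If $vs>v$, then $\pi$ maps $X_v$ isomorphically onto a cell $Y$, we have $\pi^{-1}(Y)=X_v\sqcup X_{vs}$, and $X_{vs}\to Y$ is an $\mathbb{A}^1$-bundle. Hence
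\[
[\theta_s\Delta_v]=\delta_{vs}-t^{-1}\delta_v,\qquad
[\theta_s\Delta_{vs}]=[\theta_s\Delta_v\tw{-1}]=\delta_v-t\delta_{vs}.
\]
These formulas say that $[\theta_s\cF]=[\cF](\delta_s-t^{-1})$. So $\iota$ commutes with right multiplication by $\delta_s-t^{-1}$. It also fixes $\delta_\omega$ when $\ell(\omega)=0$, because $X_\omega$ is a point. Therefore $\iota$ fixes all products $\delta_\omega(\delta_{s_1}-t^{-1})\cdots(\delta_{s_r}-t^{-1})$. These are bar-invariant and span $\cH$ over $\ZZ[t,t^{-1}]$, so $\iota$ is the bar involution.
\end{proof}

\begin{theorem}\label{th:KL}
Let $\Fl$ be the flag variety or the affine flag variety of $G$, and let $w\in W$. The sheaf $\Ql\tw{\ell(w)}$ on $X_w$ has an indecomposable mixed tilting extension $\cT_w$ to $\overline{X_w}$, unique up to a unique isomorphism extending the identity. It is Verdier self-dual, it satisfies \textup{(W)}, and
\[
W_v(\cT_w,t)=t^{\ell(w)-\ell(v)}P_{v,w}(t^{-2})\qquad\text{for all }v\leq w.
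\]
\end{theorem}
\begin{proof}
By Lemma \ref{l:chart}, Sections \ref{s:tilt} and \ref{s:weights} apply to $\overline{X_w}$. Lemmas \ref{l:exist} and \ref{l:hom}(3) give existence, Theorem \ref{th:W} gives (W), and Corollary \ref{c:unique} gives uniqueness and self-duality. By (W), the class $[\cT_w]$ lies in $\delta_w+\sum_{v<w}t\ZZ[t]\delta_v$. By self-duality and Lemma \ref{l:bar}, it is bar-invariant. It is therefore the element \eqref{eq:KL}.
\end{proof}

\end{document}
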